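# Self-Synchronizing Pulse Position Modulation from a Single Template

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujiwara showed that a difference system of sets turns any binary constant-weight code into a constant-weight self-synchronizing code. He concluded that pulse position modulation (PPM) with $Q$ slots per symbol can be synchronized with $\mathcal O(Q^{1/2})$ extra slots. We give a short, self-contained proof of both statements. One explicit template replaces the designs used to obtain the overhead bound. For every $Q$ and every comma-free index $\rho$, it requires $\lfloor\sqrt{2\rho Q}\rfloor+18\rho$ extra slots, within $18\rho$ of the minimum for any template. The verification consists mainly of sliding a run of zeros along the template.

**Index Terms.** Pulse position modulation, synchronization, comma-free code, constant-weight code, difference system of sets.

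## I. Introduction

This note concerns how a receiver can find the boundaries between symbols encoded by pulse positions when some time slots are corrupted. We look for the shortest route to a scheme with square-root overhead.

In *pulse position modulation* (PPM), a symbol is a choice of one slot out of $Q$. Its multipulse and expurgated variants use $K$ slots out of $Q$. In each case the symbols form a binary code of length $Q$ and constant weight. A window that straddles two symbols may itself look like a symbol, so the boundaries must be marked. Inserting whole symbols as markers costs at least $Q$ slots.

Fujiwara [1] instead scattered fixed zeros and ones among the data, in positions given by a *difference system of sets* (DSS). His main theorem states that a DSS of index $\rho$ makes any constant-weight code self-synchronizing with comma-free index $\rho$. To deduce an overhead of $\mathcal O(Q^{1/2})$, he quotes the optimal systems of index one and two due to Clague [2] and Levenshtein [3]. For larger indices he turns to cyclotomy [4] and to a recursion from projective geometry [5], which apply to special lengths.

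More is known about the systems themselves. As recorded in [6], Levenshtein [3] proved that the minimum number of markers in a block of length $n$ is asymptotic to $\sqrt{2\rho n}$ when $\rho=o(n)$. Tsunoda and Fujiwara [6] settled the case of $\rho$ proportional to $n$ by random permutations and a concentration inequality.

Our purpose is to prove the main theorem of [1] and its overhead bound without quoting any design. We use one construction for all $Q$ and $\rho$. It needs no cyclotomic numbers, finite geometry, recursion or probability.

The ingredients have clear precedents. Templates with free positions are used in [1], [6] and [7]. A run of zeros followed by equally spaced ones is the pattern of [2] and [3]. Levy and Yaakobi [8] combine a zero run, a word guarding against short shifts, a run of ones, and a payload with enough ones in every window, to build error-tolerant mutually uncorrelated codes. We adapt that layout to fixed markers and take a maximal-length sequence [9] as the guard.

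The claim of simplicity has two limits. First, the step from a DSS to a code was already short. Our proof of it is a condensed form of the count in [1] and [6], not a new idea, and the real saving is in the overhead bound. Second, we know Levenshtein's asymptotic theorem only through [6] and have not compared our construction with his proof. We therefore claim no priority for the leading term $\sqrt{2\rho n}$ or for the way it is attained.

## II. The Scheme

Subsection II-A proves the main theorem and the overhead bound. Subsection II-B adds error correction for the data.

### A. Synchronization layer

Let $\boldsymbol x$ and $\boldsymbol y$ be binary words of length $n$, and let $1\le s\le n-1$. Their *splice* at shift $s$ is
$$(x_s,\dots,x_{n-1},y_0,\dots,y_{s-1}).$$
A code has *comma-free index* $\rho$ if every codeword is at Hamming distance at least $\rho$ from every splice of two codewords, equal or not. It is *self-synchronizing* if this holds with $\rho\ge1$.

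Two disjoint sets $D_0,D_1\subseteq\mathbb Z_n$ form a *DSS of index* $\rho$ if each nonzero residue equals $a-b$ for at least $\rho$ ordered pairs $(a,b)$ with one entry in each set. The *redundancy* is $|D_0|+|D_1|$.

We record such a pair as a *template* $\boldsymbol t$, which has $0$ on $D_0$, $1$ on $D_1$, and a star $*$ elsewhere. Subscripts are read modulo $n$. A *conflict at shift* $s$ is a coordinate $j$ with
$$\{t_j,t_{j+s}\}=\{0,1\}.$$
Let $c(s)$ be the number of these conflicts. Taking $(a,b)=(j+s,j)$ shows that the DSS condition says exactly that $c(s)\ge\rho$ for all $s\neq0$. Exchanging the two positions shows that $c(s)=c(-s)$.

The following is the main theorem of [1].

**Theorem 2.1.** *Let $\{D_0,D_1\}$ be a DSS of index $\rho\ge1$ over $\mathbb Z_n$, and let $\mathcal C$ be a binary code of length $n-|D_0|-|D_1|$ and constant weight $K$. Then there is a self-synchronizing code with $|\mathcal C|$ codewords, length $n$, constant weight $K+|D_1|$, and comma-free index $\rho$. It has the same distances between codewords as $\mathcal C$.*

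*Proof.* Write each word of $\mathcal C$ into the stars of $\boldsymbol t$, which preserves distances and adds $|D_1|$ to the weight. In a splice $\boldsymbol w$ at shift $s$, the bit $w_j$ is coordinate $j+s$ of a codeword. So for any codeword $\boldsymbol z$ and each of the $c(s)\ge\rho$ conflicts $j$, we have $w_j=t_{j+s}\ne t_j=z_j$. ∎

It remains to find templates with few markers. The benchmark is Levenshtein's bound, which we include with its usual proof.

**Theorem 2.2 ([3]).** *A DSS $\{D_0,D_1\}$ of index $\rho$ over $\mathbb Z_n$ has redundancy $r\ge\sqrt{2\rho(n-1)}$.*

*Proof.* We have $\rho(n-1)\le\sum_{s\ne0}c(s)=2|D_0||D_1|\le r^2/2$. ∎

The next theorem supplies the templates.

**Theorem 2.3.** *For all integers $\rho\ge1$ and $n\ge18\rho$, there is an explicit DSS $\{D_0,D_1\}$ of index $\rho$ over $\mathbb Z_n$ with redundancy less than $\sqrt{2\rho n}+7\rho$.*

*Proof.* Put $m=\lceil\sqrt{n/(2\rho)}\,\rceil$ and $N=\lfloor n/2\rfloor$. Let $q$ be the power of two with $2\rho\le q<4\rho$. Take a primitive element $\alpha$ of $\mathbb F_q$ and a nonzero linear map $f:\mathbb F_q\to\mathbb F_2$. Place

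- zeros on $Z=\{-\rho m+1,\dots,0\}$;
- ones on $1,\dots,\rho$ and on the multiples of $m$ in $[1,N]$;
- the *guard* $g_j=f(\alpha^j)$, $0\le j<5\rho$, immediately to the left of $Z$.

All other positions are stars. The three pieces do not overlap modulo $n$, because $\rho\le N$ and
$$5\rho+\rho m<6\rho+\sqrt{\rho n/2}\le \frac n3+\frac n6=\frac n2 .$$
The redundancy is at most $5\rho+\rho m+\rho+N/m<\sqrt{2\rho n}+7\rho$. Since $c(s)=c(-s)$, it suffices to find $\rho$ conflicts for each $s$ with $1\le s\le N$.

Suppose $s\ge\rho$. If $s\le\rho m$, the interval $Z+s$ contains $1,\dots,\rho$. If $s>\rho m$, it consists of $\rho m$ consecutive integers in $[1,N]$ and so contains $\rho$ multiples of $m$. In both cases, $\rho$ zeros of $Z$ are shifted onto ones.

Suppose $s<\rho$. Then $\alpha^s\ne1$, so $\alpha^j(1+\alpha^s)$ runs through the nonzero elements of $\mathbb F_q$ as $j$ runs from $0$ to $q-2$. For these $j$ we have $j+s<5\rho$, and
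$$g_j+g_{j+s}=f\bigl(\alpha^j(1+\alpha^s)\bigr)$$
equals $1$ exactly $q/2\ge\rho$ times. ∎

For example, take $\rho=3$ and $n=600$, so that $m=10$. The template is
$$\underbrace{100101110010111}_{\text{guard}}\;\;0^{30}\;\;111\,{*}^{6}\,1\;({*}^{9}\,1)^{29}\;\;{*}^{255}.$$
It has $78$ markers, while Theorem 2.2 requires at least $60$.

If $\rho$ is fixed, as in the asymptotic claim of [1], even the finite field can be avoided. The word $(1\,0^{\rho-1})^{\rho}$ also works as a guard, since every shift $1\le s<\rho$ takes its $\rho$ ones onto zeros. The same proof then gives redundancy less than $\sqrt{2\rho n}+\rho^2+2\rho$ for all sufficiently large $n$.

We now express the overhead in terms of the symbol length.

**Corollary 2.4.** *Let $Q$ and $\rho$ be positive integers. Every binary constant-weight code of length $Q$ becomes a constant-weight code of comma-free index $\rho$ after the insertion of*
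$$R=\lfloor\sqrt{2\rho Q}\rfloor+18\rho$$
*fixed bits, whose positions and values depend only on $Q$ and $\rho$. Every template of index $\rho$ with $Q$ stars has at least $\sqrt{2\rho Q}$ markers.*

*Proof.* Put $n=Q+R$. Then $n\ge18\rho$ and $2\rho n\le(\sqrt{2\rho Q}+6\rho)^2$. Hence the template of Theorem 2.3 has fewer than $\sqrt{2\rho Q}+13\rho\le R$ markers. Change stars to zeros until exactly $Q$ remain, which destroys no conflict, and apply Theorem 2.1. The last assertion follows from Theorem 2.2, because the length of such a template is at least $Q+1$. ∎

This completes the proof of the $\mathcal O(Q^{1/2})$ overhead for every fixed $\rho$. For $\rho\le2$, the systems quoted in [1] are exactly optimal. Sliding a zero run recovers this sharper fact too, although nothing above depends on it.

**Proposition 2.5 ([2], [3]).** *For $\rho\in\{1,2\}$ and $n\ge2$, the minimum redundancy of a DSS $\{D_0,D_1\}$ of index $\rho$ over $\mathbb Z_n$ is $r=\lceil\sqrt{2\rho(n-1)}\,\rceil$.*

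*Proof.* Put $a=\lfloor r/2\rfloor$ and $b=\lceil r/2\rceil$, so that $1\le a\le n-1$. The integer $2ab$ is at least $(r^2-1)/2\ge\rho(n-1)-\tfrac12$, and hence at least $\rho(n-1)$. Place zeros on $Z=\{-a+1,\dots,0\}$ and ones at $\min(1+ia,\,n-a)$ for $0\le i<b$. This uses at most $r$ markers.

Let $1\le s\le\min(ab,n-1)$. The interval $Z+s$ contains $1+ia$ for $i=\lfloor(s-1)/a\rfloor<b$. Its left end is at most $n-a$, so it also contains $\min(1+ia,\,n-a)$. Thus the shift $s$ takes a zero onto a one.

If $\rho=1$, then $ab\ge\lfloor n/2\rfloor$, and $c(s)=c(-s)$ covers the remaining shifts. If $\rho=2$, then $ab\ge n-1$, and the previous paragraph applies to both $s$ and $n-s$. Each nonzero shift therefore takes a zero onto a one and a one onto a zero, giving $c(s)\ge2$. Theorem 2.2 shows that $r$ is minimal. ∎

### B. Modulation layer

The markers preserve distances, so the data code can be chosen independently of them. The choice proposed in [1] comes from a $(v,k,\lambda)$ *optical orthogonal code* [10], where $k>\lambda$. This is a set $\mathcal A$ of binary words of length $v$ and weight $k$ with the following property. Any two cyclic shifts of its words have at most $\lambda$ ones in common, unless they are the same shift of the same word.

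**Theorem 2.6.** *For every such $\mathcal A$ and every $\rho\ge1$, there is a constant-weight code of length $v+\lfloor\sqrt{2\rho v}\rfloor+18\rho$ with $v|\mathcal A|$ codewords, minimum distance at least $2(k-\lambda)$, and comma-free index $\rho$.*

*Proof.* Two words of weight $k$ with at most $\lambda$ common ones are at distance at least $2(k-\lambda)>0$. The cyclic shifts of the words of $\mathcal A$ therefore give $v|\mathcal A|$ distinct words with that separation. They form the generalized expurgated PPM of [1]. Apply Corollary 2.4 to them. ∎

## III. Concluding Remarks

The synchronization scheme of [1] rests on two observations. Markers shift with the window regardless of the data, and a long run of zeros meets $\rho$ ones at every shift from $\rho$ to $n/2$. A short guard handles the shifts below $\rho$. Frames need no separate argument: a block of $\ell$ symbols is a constant-weight word of length $\ell Q$, so Corollary 2.4 applies to it directly.

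Theorems 2.2 and 2.3 place the minimum redundancy at $\sqrt{2\rho n}+\mathcal O(\rho)$ for $n\ge18\rho$. This gives Levenshtein's asymptotic theorem with an explicit error term. We have not optimized the constants.

When $\rho$ is proportional to $n$, the error term is comparable to the main term. In that range the cyclotomic systems listed in [1] and the random systems of [6] use fewer markers. We have not reproved those constructions, but Theorem 2.1 applies to them unchanged.
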